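\documentclass[oneside,english]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FR}{\mathfrak{R}}
\newcommand{\Aut}{\mathit{Aut}}
\newcommand{\Fix}{\mathit{Fix}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title[On pointwise periodicity and pointwise finite rank]{On pointwise periodicity and pointwise finite rank in cellular automata and expansive actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meyerovitch and Salo proved that a finitely generated group of cellular automata that induces a finite group on every orbit is finite. We show that for cellular automata over a group, ``finite'' can be replaced by ``virtually nilpotent'', ``polycyclic'' or ``virtually solvable of finite rank'', and that among virtually solvable groups finite rank is the exact limit. We also answer their question about spaces that are not totally disconnected. The finiteness theorem fails there, already for a positively expansive map, but it holds on every compact metric space for groups with property $(\tau)$.
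\end{abstract}

\maketitle

\section{Introduction}

Suppose a group $G$ acts faithfully on a set $X$. The \textbf{orbit group} $G[x]$ of a point $x$ is the group of permutations that $G$ induces on the orbit $Gx$. Given a property $\mathcal{P}$ of groups, call $G$ \textbf{pointwise $\mathcal{P}$} if all its orbit groups have $\mathcal{P}$. The pointwise finite groups are the \textbf{pointwise periodic} groups studied by Montgomery \cite{Mo} and Kaul \cite{Ka}.

\begin{question}\label{q:main}
Does a pointwise $\mathcal{P}$ transformation group have property $\mathcal{P}$?
\end{question}

In general one can only conclude that $G$ is residually $\mathcal{P}$. We consider the question for subgroups of $\Aut(X,M)$, the group of homeomorphisms that commute with an expansive action of a semigroup $M$ on a compact metric space $X$. When $X$ is an $M$-subshift, these are the groups of cellular automata on $X$. Our starting point is the following result:

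\begin{thm}[Meyerovitch--Salo {\cite[Theorems 1.3, 5.1 and 5.2]{MS}}]\label{thm:MS}
Let $M$ act expansively on a compact metric space $X$, and let $G\le\Aut(X,M)$ be finitely generated and pointwise periodic. If $X$ is totally disconnected, or if $M$ is a group, then $G$ is finite.
\end{thm}

The closest results known to us weaken periodicity to distality and keep finiteness as the conclusion. In the totally disconnected case of Theorem \ref{thm:MS} distality suffices, since Auslander, Glasner and Weiss \cite{AGW} showed that it implies equicontinuity. Liang, Shi, Xie and Xu \cite{LSXX} proved that a finitely generated group cannot act both distally and expansively on an infinite compact metric space; see also \cite{BDP}.

Our first result allows infinite orbit groups and assumes no distality. A group has \textbf{finite rank} if, for some $r$, each of its finitely generated subgroups is generated by $r$ elements. Examples are the virtually polycyclic groups and the finitely generated solvable subgroups of $GL_n(\mathbb{Q})$.

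\begin{thm}\label{thm:rank}
Let $M$ be a group, or a semigroup of injective maps, acting expansively on a compact metric space $X$. Let $G\le\Aut(X,M)$ be finitely generated. If every orbit group is virtually solvable of finite rank, then $G$ acts faithfully on a union of finitely many orbits.
\end{thm}

The conclusion embeds $G$ in a finite product of its orbit groups, so we get:

\begin{cor}
Let $G$ be a finitely generated group of cellular automata on a subshift over a countable group. Question \ref{q:main} has a positive answer for $G$ when $\mathcal{P}$ is any of the following: finite, virtually abelian, nilpotent, virtually nilpotent, polycyclic, virtually polycyclic, virtually solvable of finite rank.
\end{cor}

Injectivity cannot be dropped: for one-sided cellular automata the answer is negative already for ``virtually abelian'' (Example \ref{ex:onesided}). The restriction to finite rank is also sharp:

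\begin{thm}\label{thm:sharp}
Let $\mathcal{C}$ be a class of virtually solvable groups that contains the finite groups and is closed under subgroups, quotients and finite direct products. The following are equivalent:
\begin{enumerate}
\item Every finitely generated group of cellular automata on a $\ZZ$-subshift whose orbit groups lie in $\mathcal{C}$ itself lies in $\mathcal{C}$.
\item Every finitely generated group in $\mathcal{C}$ has finite rank.
\end{enumerate}
\end{thm}

We now return to finite orbits and allow arbitrary semigroups. Meyerovitch and Salo \cite[Remark 5.3]{MS} left open whether total disconnectedness is needed in Theorem \ref{thm:MS}. It is:

\begin{example}[An infinite pointwise periodic group commuting with a positively expansive map]\label{ex:twist}
Let $\TT=\RR/\ZZ$ and
\[ X=\left(\{0\}\cup\{2^{-n}: n\ge1\}\right)\times\TT\subset\TT^2, \]
with the maximum metric. Define commuting maps $f,T:X\to X$ by
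\[ f(s,t)=(2s,2t),\qquad T(s,t)=(s,t+s). \]
The map $f$ doubles every distance that is at most $1/4$, so it generates an expansive action of $\ZZ_+=\{0,1,2,\dots\}$. The homeomorphism $T$ fixes the points $(0,t)$, and $(2^{-n},t)$ has least period $2^n$. Thus $\langle T\rangle$ is pointwise periodic and infinite.
\end{example}

Homeomorphisms like $T$ are well known (compare \cite[Example 5.9]{MS}); the point is that $T$ commutes with $f$. The next theorem shows that three features of this example are present in every counterexample: orbits accumulate on more than one orbit, $M$ collapses orbits by unbounded factors, and the orbit groups are not expanders.

\begin{thm}\label{thm:criteria}
Let a semigroup $M$ act expansively on a compact metric space $X$, and let $G\le\Aut(X,M)$ be finitely generated and pointwise periodic. The following are equivalent:
\begin{enumerate}
\item $G$ is finite.
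\item The orbit relation $\{(x,gx): x\in X,\ g\in G\}$ is closed.
\item There is $C$ such that $|Gx|\le C\,|G(xm)|$ for all $x\in X$ and $m\in M$.
\item The Cayley graphs of the groups $G[x]$, with respect to a fixed finite generating set of $G$, have a uniform spectral gap.
\end{enumerate}
\end{thm}

Condition (2) is automatic if $X$ is totally disconnected \cite{AGW}, and (3) is automatic if $M$ is a group, so Theorem \ref{thm:criteria} contains Theorem \ref{thm:MS}. The implication from (2) to (1) is routine. The main one is from (4) to (1), which for many groups removes all extra hypotheses on $X$ and $M$. Recall that a finitely generated group has \textbf{property $(\tau)$} if its finite quotients have a uniform spectral gap. Every Kazhdan group has this property \cite{Lu}.

\begin{cor}\label{cor:tau}
Let $\Gamma$ be a finitely generated group. Consider the actions of $\Gamma$ on compact metric spaces $X$ that have finite orbits and commute with an expansive action of some semigroup $M$.
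\begin{enumerate}
\item If $\Gamma$ has property $(\tau)$, every such action factors through a finite group.
\item If a finite index subgroup of $\Gamma$ maps onto $\ZZ$, some such action does not. One can arrange either that $M=\ZZ_+$, or that $X$ is contractible and $M$ is finitely generated.
\end{enumerate}
\end{cor}

\section{Expansive actions and kernels}

From now on $(X,d)$ is a nonempty compact metric space, and $M$ is a semigroup acting on it from the right by continuous maps. Adjoining the identity map preserves all our hypotheses, so we assume that $M$ contains it. We always assume that the action is \textbf{expansive}: there is $\epsilon>0$, fixed throughout, such that any two distinct points $x,y$ satisfy $d(xm,ym)>\epsilon$ for some $m\in M$.

Let $G\le\Aut(X,M)$, acting from the left. A set $Y\subset X$ is \textbf{invariant} if $GY\subset Y$ and $YM\subset Y$. When $G$ is finitely generated, $S$ denotes a finite generating set with $1\in S=S^{-1}$.

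\begin{defn}[Kernels]
The \textbf{kernel} of $Y\subset X$ is the normal subgroup
\[ K(Y):=\{g\in G: gy=y \mbox{ for all } y\in GY\}. \]
For a normal subgroup $N$ of $G$, let $\Fix(N)$ be the closed invariant set of points fixed by all elements of $N$.
\end{defn}

Thus $G[x]=G/K(x)$, $K(Y)=\bigcap_{x\in Y}K(x)$, $K(X)=1$ and $K(\emptyset)=G$. A finitely generated group has only finitely many subgroups of each finite index. So if $G$ is finitely generated, $K(Y)$ has finite index exactly when the orbits of the points of $Y$ have bounded size.

The next lemma isolates an observation that is also used in the proof of \cite[Theorem 5.1]{MS}.

\begin{lem}\label{lem:chain}
If $(Z_i)$ is a nonempty family of closed invariant sets, totally ordered by inclusion, then $K(\bigcap_iZ_i)=\bigcup_iK(Z_i)$.
\end{lem}

\begin{proof}
Let $g\in K(\bigcap_iZ_i)$. The open set $\{x: d(gx,x)<\epsilon\}$ contains $\bigcap_iZ_i$, so by compactness it contains some $Z_i$. For $x\in Z_i$ and $m\in M$ we have $xm\in Z_i$, hence $d((gx)m,xm)<\epsilon$. By expansiveness $gx=x$, so $g\in K(Z_i)$. The other inclusion is clear.
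\end{proof}

\section{Ascending series of kernels}

In this section we combine Lemma \ref{lem:chain} with the Baire category theorem. The method of repeatedly discarding an open set on which the action is well behaved goes back to Montgomery \cite{Mo} and Epstein \cite{Ep}. We begin with finite orbits.

\begin{prop}\label{prop:collapse}
Let $G$ be finitely generated and pointwise periodic. If there is $C$ such that $|Gx|\le C\,|G(xm)|$ for all $x$ and $m$, then $G$ is finite. This holds in particular when $M$ acts by injective maps.
\end{prop}

\begin{proof}
Call a closed invariant set $Z$ \emph{large} if $K(Z)$ has infinite index, and suppose that $X$ is large. The intersection of a chain of large sets is large. Otherwise its kernel has finite index, so it is finitely generated, and by Lemma \ref{lem:chain} it equals the kernel of a member of the chain. By Zorn's lemma there is a minimal large set $Z$.

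Let $Z'$ be the set of limits of sequences $x_k\in Z$ with $|Gx_k|\to\infty$. It is closed, and the hypothesis makes it invariant. The closed sets $\{x\in Z:|Gx|\le n\}$ cover $Z$, so one of them has nonempty interior in $Z$. Hence $Z'\ne Z$. By minimality $K(Z')$ has finite index, so it has a finite generating set $F$.

Choose $x_k\in Z$ with $|Gx_k|\to\infty$. After passing to a subsequence, a single $t\in F$ moves every $x_k$. Choose $m_k\in M$ with $d(tx_km_k,x_km_k)>\epsilon$. Since $|G(x_km_k)|\to\infty$, any limit point of $x_km_k$ lies in $Z'$. It is moved by $t\in K(Z')$, a contradiction.
\end{proof}

For infinite orbits we have the following structural result. Recall that a \textbf{section} of a group is a quotient of one of its subgroups.

\begin{prop}\label{prop:series}
Suppose $M$ acts by injective maps. Let $\mathcal{N}$ be a countable family of normal subgroups of $G$ such that every $K(x)$ contains a member of $\mathcal{N}$. Then there are an ordinal $\theta$ and an ascending chain $(K_\alpha)_{\alpha\le\theta}$ of kernels of subsets of $X$ such that:
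\begin{enumerate}
\item $K_0=1$, $K_\theta=G$, and $K_\lambda=\bigcup_{\alpha<\lambda}K_\alpha$ for limit ordinals $\lambda\le\theta$.
\item For every $\alpha<\theta$ there is $N\in\mathcal{N}$ with $K_{\alpha+1}\cap N\subset K_\alpha$. In particular, $K_{\alpha+1}/K_\alpha$ is a section of $G/N$.
\end{enumerate}
\end{prop}

\begin{proof}
We define closed invariant sets $Z_\alpha$, starting with $Z_0=X$ and taking intersections at limit ordinals. Suppose $Z_\alpha\ne\emptyset$. The sets $\Fix(N)$ with $N\in\mathcal{N}$ cover $X$, so by Baire's theorem there is $N\in\mathcal{N}$ such that $\Fix(N)\cap Z_\alpha$ has nonempty interior in $Z_\alpha$. Then
\[ Z_{\alpha+1}:=\overline{Z_\alpha\setminus\Fix(N)} \]
is a proper subset of $Z_\alpha$. It is invariant because $N$ is normal and because, by injectivity, $nx\ne x$ implies $n(xm)\ne xm$. The sets decrease strictly, so $Z_\theta=\emptyset$ for some $\theta$.

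Let $K_\alpha=K(Z_\alpha)$. Lemma \ref{lem:chain} gives (1), and (2) follows from the inclusion $Z_\alpha\subset Z_{\alpha+1}\cup\Fix(N)$.
\end{proof}

We record two consequences that involve no assumption on rank.

\begin{cor}\label{cor:amenable}
Suppose $M$ acts by injective maps and $G$ is finitely generated.
\begin{enumerate}
\item If any two nontrivial normal subgroups of $G$ intersect nontrivially, for instance if $G$ is free, then $G$ acts faithfully on a single orbit.
\item If $G$ is pointwise virtually solvable, then $G$ is elementary amenable.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), suppose every $K(x)$ is nontrivial. Apply Proposition \ref{prop:series} to the normal closures of the nontrivial elements. The first nontrivial term of the chain has successor index, so it meets some $N\in\mathcal{N}$ trivially, a contradiction.

For (2), let $\mathcal{N}$ consist of the terms of the derived series of the finite index normal subgroups. Then all factors of the chain are virtually solvable, and by transfinite induction every $K_\alpha$ is elementary amenable.
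\end{proof}

\section{Orbit groups of finite rank}

To prove Theorem \ref{thm:rank} we have to show that finite rank survives the limit stages of Proposition \ref{prop:series}. Finitely generated solvable groups of finite rank need not be finitely presented, so this takes some group theory.

\subsection{Virtually solvable groups of finite rank}

Let $\FR$ be the class of virtually solvable groups of finite rank. It is closed under subgroups, quotients and extensions. A group is \textbf{minimax} if it has a finite subnormal series whose factors are finite, infinite cyclic, or of the form $\ZZ[1/p]/\ZZ$ with $p$ prime. The number of infinite cyclic factors is its \textbf{Hirsch length} $h$. Minimax groups belong to $\FR$, and their sections are minimax. We write $\gamma_i$ for the terms of the lower central series, $\ncl{F}$ for the normal closure of $F$, and $C_p$ for the cyclic group of order $p$.

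We use the following known facts. Apart from (F1) they are textbook material \cite{LR}; (F2) is also recorded in \cite[Proposition 1.3]{KL}.

\begin{itemize}
\item[(F1)] (Kropholler \cite{Kr}) A finitely generated virtually solvable group is either minimax or has a section $C_p\wr\ZZ$ for some prime $p$. In particular, finitely generated groups in $\FR$ are minimax.
\item[(F2)] A minimax group has a nilpotent normal subgroup with virtually abelian quotient. The intersection of its finite index subgroups is abelian.
\item[(F3)] Hirsch length is additive in extensions. A minimax group has $h=0$ if and only if it is torsion, and then it satisfies the minimal condition on subgroups. In a finitely generated nilpotent group, a subgroup of full Hirsch length has finite index.
\item[(F4)] Virtually polycyclic groups are finitely presented and have Noetherian integral group rings. The kernel of a surjection from a finitely generated group to a finitely presented group is the normal closure of a finite set.
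\item[(F5)] The lower central factors of a group $L$ are quotients of tensor powers of $L/[L,L]$. Hence a nilpotent group is finite, or has finite rank, as soon as the same is true of its abelianization.
\end{itemize}

The two lemmas below concern abstract groups. The first is needed because there are uncountably many finitely generated groups in $\FR$.

\begin{lem}\label{lem:countable}
Every finitely generated group $G$ has a countable family $\mathcal{N}$ of normal subgroups with quotients in $\FR$ such that every normal subgroup $K$ with $G/K\in\FR$ contains a member of $\mathcal{N}$.
\end{lem}

\begin{proof}
Let $\mathcal{N}$ consist of those subgroups
\[ N=\ncl{F_1}\,\gamma_{c+1}(\ncl{F_2}),\qquad F_1,F_2\subset G \mbox{ finite},\quad c\ge1, \]
for which $G/N\in\FR$. This family is countable.

Suppose $G/K\in\FR$. By (F2) there is a normal subgroup $L\supset K$ such that $G/L$ is virtually abelian and $\gamma_{c+1}(L)\subset K$ for some $c\ge1$. By (F4), $L=\ncl{F_2}$ for a finite set $F_2$, and so $L/[L,L]$ is a Noetherian $\ZZ[G/L]$-module. Hence there is a finite set $F_1\subset K$ with $\ncl{F_1}[L,L]=K[L,L]$. The corresponding $N$ is contained in $K$. The group $L/N$ is nilpotent, and its abelianization $L/K[L,L]$ has finite rank. By (F5), $L/N$ has finite rank, so $G/N\in\FR$.
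\end{proof}

In the next proof, the passage from a commensurated subgroup to a normal one is an idea of Caprace, Kropholler, Reid and Wesolek \cite{CKRW}. We include the short argument for the case we need.

\begin{lem}\label{lem:limit}
Let $G$ be a finitely generated group, and let $K$ be the union of an ascending chain $(K_\alpha)$ of normal subgroups. Suppose that $G/K\in\FR$ and that every $G/K_\alpha$ is residually in $\FR$. Then some $G/K_\alpha$ is virtually solvable.
\end{lem}

\begin{proof}
At any point we may replace $G$ by one of the groups $G/K_\alpha$ and discard the earlier terms of the chain.

Let $Q=G/K$. By (F2) it has a nilpotent normal subgroup $L$, of class $c$ say, with $Q/L$ virtually abelian. Choose a finitely generated subgroup $P\le L$ of the largest possible Hirsch length. By (F4) we can enlarge $P$ so that its normal closure in $Q$ is $L$. For $q\in Q$, the finitely generated nilpotent group $\langle P,q^{-1}Pq\rangle$ has the same Hirsch length as $P$. By (F3), $P\cap q^{-1}Pq$ has finite index in $P$.

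Let $H\le G$ be a finitely generated subgroup that maps onto $P$. By (F4), $H\cap K$ is the normal closure in $H$ of a finite set, so $H\cap K\subset K_\alpha$ for large $\alpha$. For $s\in S$ the subgroup
\[ H_s:=\{g\in H: sgs^{-1}\in HK\} \]
has finite index in $H$, so it is finitely generated. Hence $sH_ss^{-1}\subset HK_\alpha$ for large $\alpha$. Passing to $G/K_\alpha$, we may assume that $H$ is nilpotent of class at most $c$ and that $sH_ss^{-1}\subset H$ for all $s\in S$.

Let $\widehat{G}$ be the profinite completion of $G$, and let bars denote closures of images in $\widehat{G}$. Each $\overline{H_s}$ is closed and of finite index in $\overline{H}$, so it is open in $\overline{H}$. Thus there is an open normal subgroup $U$ of $\widehat{G}$ such that $D:=U\cap\overline{H}$ is contained in $\overline{H_s}$ for every $s\in S$. Then
\[ sDs^{-1}\subset U\cap\overline{H}=D\qquad\mbox{for all } s\in S. \]
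As $S$ is symmetric, the preimage $B$ of $D$ in $G$ is normal. It contains a finite index subgroup of $H$. Since $\overline{H}$ is nilpotent of class at most $c$,
\begin{equation}\label{eq:dies}
\gamma_{c+1}(B)\mbox{ has trivial image in every finite quotient of } G.
\end{equation}

In $G/BK$ the image of $P$ is finite, and its conjugates generate the image of $L$. The abelianization of the latter image therefore has finite exponent and finite rank, so it is finite. By (F5) the image of $L$ is finite, and $G/BK$ is virtually polycyclic. By (F4), $BK=BK_\alpha$ for some $\alpha$. Passing to $G/K_\alpha$ once more, which preserves \eqref{eq:dies}, we may assume that $G/B$ is virtually polycyclic.

By \eqref{eq:dies} and (F2), $\gamma_{c+1}(B)$ has abelian image in every quotient of $G$ that belongs to $\FR$. Since $G$ is residually in $\FR$, the group $\gamma_{c+1}(B)$ is abelian. So $B$ is solvable and $G$ is virtually solvable.
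\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Apply Proposition \ref{prop:series} to the family given by Lemma \ref{lem:countable}. All factors $K_{\alpha+1}/K_\alpha$ of the resulting chain belong to $\FR$. Each $K_\alpha$ is an intersection of subgroups $K(x)$, so each $G/K_\alpha$ is residually in $\FR$.

We first show that $G$ has no section $W=C_p\wr\ZZ$. Suppose that $H\le G$ and that $\pi:H\to W$ is a surjection. The first nontrivial term of the chain $\pi(H\cap K_\alpha)$ has successor index, say $\beta+1$. It is normal in $W$, and it is a section of $K_{\beta+1}/K_\beta$, so it has finite rank. But the base group $\FF_p[z^{\pm1}]$ of $W$ is its own centralizer, so every nontrivial normal subgroup of $W$ meets it in a nonzero ideal. Such an ideal has infinite rank, a contradiction.

Let $\lambda$ be the least ordinal with $G/K_\lambda\in\FR$. It is not a successor, because $\FR$ is closed under extensions. If it is a limit ordinal, Lemma \ref{lem:limit} gives $\alpha<\lambda$ with $G/K_\alpha$ virtually solvable. Then $G/K_\alpha\in\FR$ by (F1) and the previous paragraph, contrary to the choice of $\lambda$. Hence $\lambda=0$, and $G$ is minimax.

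Now choose a finite set $F\subset X$ that minimizes $h(K(F))$. For every $x\in X$ the group $K(F)/K(F\cup\{x\})$ is torsion, by (F3). So every $g\in K(F)$ generates a pointwise periodic group, which is finite by Proposition \ref{prop:collapse}. Thus $K(F)$ is torsion and satisfies the minimal condition on subgroups. Choose a finite set $F'\supset F$ with $K(F')$ minimal. Then $K(F')\subset K(x)$ for all $x$, so $K(F')=1$. In other words, $G$ acts faithfully on $GF'$.
\end{proof}

\subsection{Sharpness}

The groups in the next proposition are in the spirit of the groups of B.~H.~Neumann \cite{Ne} and the diagonal products of Brieussel and Zheng \cite{BZ}.

\begin{prop}\label{prop:lamplighter}
For every prime $p$ there is a two-generator group $G$ of cellular automata on a $\ZZ$-subshift such that every orbit group is finite or a quotient of $C_p\wr\ZZ$, but $G$ is not virtually solvable.
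\end{prop}

\begin{proof}
Let $\Sigma$ be the alternating group on $p+3$ letters. It is nonabelian and simple, so it is generated by elements $b_0,\dots,b_{k-1}$ of order $p$. For $n\ge1$ define a periodic point $y^{(n)}\in\Sigma^\ZZ$ by
\[ y^{(n)}_{jn}=b_{j\bmod k}\quad(j\in\ZZ),\qquad y^{(n)}_i=1\quad\mbox{if } n\nmid i. \]
Let $Y$ be the smallest subshift containing these points. Every point of $Y$ is either periodic or has exactly one entry different from $1$, and that entry has order $p$.

Let $X=\Sigma^\ZZ\times Y$, let $\sigma$ be the left shift, and let $G$ be generated by
\[ t(u,y)=(u,\sigma y),\qquad a(u,y)=(yu,y), \]
where the product is coordinatewise. The conjugates $a_j=t^{-j}at^j$ are given by $a_j(u,y)=((\sigma^jy)u,y)$.

If $y$ has period $q$, every point in the orbit of $(u,y)$ has the form $(vu,\sigma^jy)$ with $\sigma^qv=v$, so the orbit is finite. Otherwise all entries of $y$ lie in one subgroup of order $p$. Then on the orbit of $(u,y)$ the $a_j$ commute and have order dividing $p$, so the orbit group is a quotient of $C_p\wr\ZZ$.

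Let $A=\langle a_j:j\in\ZZ\rangle$. It acts on $\Sigma^\ZZ\times\{y^{(n)}\}$ by left multiplications. Reading the multiplier at coordinate $0$ gives a surjective homomorphism $\phi_n:A\to\Sigma$ with $\phi_n(a_j)=y^{(n)}_j$. The kernels are pairwise distinct, because $\phi_n(a_n)\ne1=\phi_{n'}(a_n)$ for $n<n'$. A solvable normal subgroup of $A$ lies in all these kernels, so it cannot have finite index. Hence neither $A$ nor $G$ is virtually solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If (2) holds, Theorem \ref{thm:rank} embeds any group as in (1) in a finite product of members of $\mathcal{C}$. If (2) fails, then by (F1) $\mathcal{C}$ contains $C_p\wr\ZZ$ for some $p$, and the group of Proposition \ref{prop:lamplighter} violates (1).
\end{proof}

\begin{example}[A pointwise virtually cyclic group of one-sided cellular automata of infinite rank]\label{ex:onesided}
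Let $X\subset(\FF_2^2\cup\{\#\})^{\ZZ_+}$ be the subshift in which $\#$ is always followed by $\#$. Write $x_i=(u_i,v_i)$, and put $u_i=v_i=0$ when $x_i=\#$. We define two automorphisms that leave the symbols $\#$ in place. The first is $t(x)_i=(v_i,u_i+v_{i+1})$, with inverse $t^{-1}(x)_i=(v_i+u_{i+1},u_i)$. The second, $a$, adds $(1,0)$ to $x_i$ whenever $x_i\ne\#=x_{i+1}$. Let $G=\langle a,t\rangle$. Points containing $\#$ have finite orbits, and $a$ fixes all other points. So every orbit group is finite or cyclic.

Let $\Lambda=\FF_2[z^{\pm1}]$ and $w=z+z^{-1}$. Then $\Lambda$ is a free $\FF_2[w]$-module with basis $1,z$, and $z^2=wz+1$. Identify the set of points whose first $\#$ is at position $n$ with $\Lambda/w^n\Lambda$ by
\[ x\mapsto\sum_{i<n}w^{n-1-i}(u_i+v_iz). \]
Then $t$ becomes multiplication by $z$, and $a$ becomes addition of $1$. Since $\bigcap_nw^n\Lambda=0$, the group $G$ maps onto $\Lambda\rtimes\langle z\rangle=C_2\wr\ZZ$, so it has infinite rank.
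\end{example}

\section{Pointwise periodic groups on general compact spaces}

In this section we prove Theorem \ref{thm:criteria} and Corollary \ref{cor:tau}. The semigroup $M$ is arbitrary, and $G\le\Aut(X,M)$ is finitely generated and pointwise periodic. Both act diagonally on $X\times X$, and both preserve the orbit relation
\[ R:=\{(x,gx):x\in X,\ g\in G\}. \]

\subsection{Closed orbit relations}

\begin{lem}\label{lem:closed}
If $R$ is closed, then $G$ is finite.
\end{lem}

\begin{proof}
Fix $x\in X$. Its stabilizer $H$ has finite index, so it has a finite symmetric generating set $F$. Let $V$ be a closed neighborhood of $x$ with $V\cap Gx=\{x\}$. Then also $FV\cap Gx=\{x\}$.

We claim that $Hy\subset V$ for all $y$ close to $x$. Otherwise there are $y_k\to x$ in $V$ with $Hy_k\not\subset V$, and then $Hy_k$ contains a point $z_k\in FV\setminus V$. A limit point of $z_k$ lies in $FV$ and differs from $x$. It also lies in $Gx$ because $R$ is closed, a contradiction.

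So $H$, and with it $G$, is equicontinuous at $x$. We finish as in \cite[Proposition 5.6]{MS}. By the Arzel\`a--Ascoli theorem $G$ is totally bounded in the uniform metric, while by expansiveness distinct elements of $G$ are at uniform distance more than $\epsilon$.
\end{proof}

\subsection{Spectral gaps and expansiveness in measure}

Condition (4) of Theorem \ref{thm:criteria} means that for some $\kappa>0$ the inequality
\begin{equation}\label{eq:gap}
\mathrm{Var}_\mu(\varphi)\le\kappa\sum_{s\in S}\int|\varphi\circ s-\varphi|^2\,d\mu\qquad\mbox{for all }\varphi\in L^2(\mu)
\end{equation}
holds whenever $\mu$ is the uniform probability measure on some $G[x]$, on which $G$ acts by left translations. We assume this throughout the subsection.

For $p\in X\times X$, let $\mu_p$ be the uniform probability measure on the finite orbit $Gp$. An element $m\in M$ pushes $\mu_p$ forward to $\mu_{pm}$. If $p=(x,gx)\in R$, then $Gp$ is an equivariant image of $G[x]$, so $\mu_p$ satisfies \eqref{eq:gap}. Applying this to the indicator of a set $A$ with $\mu_p(A)\le1/2$ gives $\mu_p(A)/2\le2\kappa|S|\,\mu_p(SA\setminus A)$. Put $c=1/(4\kappa|S|)$. By induction on $r$,
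\begin{equation}\label{eq:expansion}
\mu_p(S^rA)\le\tfrac12\quad\Longrightarrow\quad\mu_p(A)\le(1+c)^{-r}\mu_p(S^rA)\qquad(p\in R).
\end{equation}
We regard $d$ as a function on $X\times X$, and write
\[ E:=\{q\in X\times X:d(q)\ge\epsilon\},\qquad b(p):=\sup_{m\in M}\mu_{pm}(E). \]
Expansiveness says that $b(p)>0$ off the diagonal. The key step is to make this uniform, so that a single element of $M$ separates a definite proportion of the orbit of a pair.

\begin{lem}\label{lem:measure}
There is $\delta>0$ such that every $p\in R$ with $b(p)\le\delta$ lies on the diagonal.
\end{lem}

\begin{proof}
For $j\ge1$ let $E_j=\{q:d(q)\ge1/j\}$. By expansiveness and compactness there is a finite nonempty set $M_j\subset M$ such that every point of $E_j$ is sent into $E$ by some element of $M_j$. Hence
\begin{equation}\label{eq:Ej}
\mu_p(E_j)\le|M_j|\,b(p)\qquad\mbox{for all } p.
\end{equation}
Choose $r_j$ with $(1+c)^{r_j}\ge2^{j+1}|M_j|$, and consider the open sets
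\[ U_j:=\{q:d(gq)>1/j\mbox{ for all } g\in S^{r_j}\}. \]
The orbit of a point of $E$ is finite and misses the diagonal, so these sets cover $E$. By compactness $E\subset U_1\cup\dots\cup U_J$ for some $J$. Let $\delta=1/(2\max_{j\le J}|M_j|)$.

Suppose $p\in R$ and $b(p)\le\delta$. For $j\le J$ we have $S^{r_j}U_j\subset E_j$, and $\mu_p(E_j)\le1/2$ by \eqref{eq:Ej}. So \eqref{eq:expansion} and \eqref{eq:Ej} give
\[ \mu_p(E)\le\sum_{j\le J}\mu_p(U_j)\le\sum_{j\le J}(1+c)^{-r_j}|M_j|\,b(p)\le\tfrac12\,b(p). \]
For $m\in M$ we have $pm\in R$ and $b(pm)\le b(p)$, so the same estimate yields $\mu_{pm}(E)\le b(p)/2$. Taking the supremum over $m$ gives $b(p)\le b(p)/2$. Thus $b(p)=0$, and $p$ lies on the diagonal.
\end{proof}

It remains to produce pairs to which Lemma \ref{lem:measure} applies. We use the observation of Glasner and Weiss \cite{GW} that a uniform spectral gap makes ergodicity pass to limits.

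\begin{lem}\label{lem:ergodic}
If $p_k\in R$ and $\mu_{p_k}\to\mu$ in the weak-$*$ topology, then $\mu=\mu_q$ for some $q\in X\times X$.
\end{lem}

\begin{proof}
The measure $\mu$ is $G$-invariant. It satisfies \eqref{eq:gap} for continuous functions, and by density for all of $L^2(\mu)$. So it is ergodic. For each member $W$ of a countable base of $X\times X$, either $GW$ or its complement has full measure. The intersection of these sets of full measure consists of points with a common orbit closure. Orbits are finite, so $\mu$ is carried by one orbit, and by invariance it is uniform there.
\end{proof}

The way a subgroup appears in the next proof is similar to an argument about nearly bipartite Cayley graphs in \cite{BGGT}.

\begin{lem}\label{lem:subgroup}
For every $\delta>0$ there is $n$ with the following property: for every $x\in X$ there is a subgroup $H\le G$ of index at most $n$ such that $\mu_{(x,gx)}(E)\le\delta$ for all $g\in H$.
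\end{lem}

\begin{proof}
Suppose not, and for each $k$ let $x_k$ be a point that has no such subgroup of index at most $k$. By Lemma \ref{lem:ergodic} we may pass to a subsequence along which $\mu_{(x_k,x_k)}\to\mu_{(y,y)}$ for some $y\in X$. Let $O=Gy$, $\ell=|O|$ and $\eta=(\ell+1)^{-2}$. Choose a Borel map $\pi:X\to O$ that takes the value $z$ on a neighborhood of each $z\in O$, and let $D=\{(u,v):\pi(u)\ne\pi(v)\}$. For $g,g'\in G$ put
\[ \rho_k(g,g'):=\mu_{(gx_k,g'x_k)}(D). \]
This is the proportion of $\gamma\in G[x_k]$ with $\pi(\gamma gx_k)\ne\pi(\gamma g'x_k)$, so $\rho_k$ is a left-invariant pseudometric on $G$.

We claim that for all large $k$, every pair $g,g'\in G$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\rho_k(g,g')>1-\eta$;
\item[(b)] $\rho_k(g,g')<\eta$ and $\mu_{(gx_k,g'x_k)}(E)\le\delta$.
\end{enumerate}
Otherwise, along a subsequence, there are pairs $g_k,g_k'$ that satisfy neither, and by Lemma \ref{lem:ergodic} we may assume that $\mu_{(g_kx_k,g'_kx_k)}\to\mu_q$. Both marginals of $\mu_q$ are uniform on $O$, so $q\in O\times O$. If $q$ is off the diagonal, then $Gq$ lies in the interior of $D$, and (a) holds eventually. If $q$ is on the diagonal, then $Gq$ has a neighborhood disjoint from $D\cup E$, and (b) holds eventually. This proves the claim.

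Fix $k\ge\ell$ for which the claim holds, and let $H=\{g:\rho_k(1,g)<\eta\}$. For $g,g'\in H$ we have $\rho_k(1,g^{-1}g')=\rho_k(g,g')<2\eta<1-\eta$, so $g^{-1}g'\in H$. Thus $H$ is a subgroup, and by (b) every $g\in H$ satisfies $\mu_{(x_k,gx_k)}(E)\le\delta$.

Suppose $g_0,\dots,g_\ell$ lie in distinct left cosets of $H$, so that (a) holds for any two of them. For every $\gamma\in G[x_k]$, two of the $\ell+1$ points $\pi(\gamma g_ix_k)\in O$ coincide. Hence
\[ 1\le\sum_{i<j}\bigl(1-\rho_k(g_i,g_j)\bigr)<\binom{\ell+1}{2}\eta<1, \]
which is absurd. So $H$ has index at most $\ell\le k$, contrary to the choice of $x_k$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:criteria} and Corollary \ref{cor:tau}}

\begin{proof}[Proof of Theorem \ref{thm:criteria}]
If $G$ is finite, then $R$ is a finite union of graphs of homeomorphisms, (3) holds with $C=|G|$, and only finitely many connected graphs occur in (4). So (1) implies the other conditions. Lemma \ref{lem:closed} shows that (2) implies (1), and Proposition \ref{prop:collapse} shows that (3) implies (1).

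Assume (4). Take $\delta$ from Lemma \ref{lem:measure}, and then $n$ from Lemma \ref{lem:subgroup}. The intersection $N$ of all subgroups of index at most $n$ has finite index in $G$. Let $g\in N$, $x\in X$ and $p=(x,gx)$. For every $m\in M$ we have $pm=(xm,g(xm))$, so Lemma \ref{lem:subgroup} at the point $xm$ gives $\mu_{pm}(E)\le\delta$. Thus $b(p)\le\delta$, and $gx=x$ by Lemma \ref{lem:measure}. Hence $N$ is trivial and $G$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tau}]
For (1), apply Theorem \ref{thm:criteria} to the image of $\Gamma$ in $\Aut(X,M)$. Its orbit groups are finite quotients of $\Gamma$, so condition (4) holds.

For (2), let $H\le\Gamma$ have finite index and let $\chi:H\to\ZZ$ be a surjective homomorphism. Take $X$, $f$ and $T$ from Example \ref{ex:twist}. Let $X'$ be the quotient of $\Gamma\times X$ by the relations $(\gamma g,x)\sim(\gamma,T^{\chi(g)}x)$ for $g\in H$. It is a disjoint union of $[\Gamma:H]$ copies of $X$. The map $f$ acts on the second coordinate and generates an expansive action of $\ZZ_+$. The group $\Gamma$ acts on the first coordinate and commutes with $f$. Its orbits have the sizes $[\Gamma:H]\,2^n$ with $n\ge0$, which are finite and unbounded.

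For a contractible example take the cone $(X'\times[0,1])/(X'\times\{0\})$, with $\Gamma$ and $f$ acting on the first coordinate. Let $M$ be the monoid generated by $f$ and by the maps
\[ \psi_0(r)=\min(2r,1),\qquad\psi_1(r)=\max(2r-1,0) \]
of the height. It commutes with $\Gamma$. Given a dyadic interval, some composition of $\psi_0$ and $\psi_1$ sends all heights below it to $0$ and all heights above it to $1$. So two points of different heights can be sent to the apex and to the base $X'\times\{1\}$, respectively. Two distinct points of equal height can be sent to distinct points of the base by a power of $\psi_0$, and then separated by a power of $f$. Hence $M$ acts expansively.
\end{proof}

\section{Concluding remarks and further directions}

\subsection{Groups without property $(\tau)$}

Condition (4) of Theorem \ref{thm:criteria} involves only the finite quotients that occur as orbit groups. For example, $SL_2(\ZZ)$ has a nontrivial free subgroup of finite index, so the second part of Corollary \ref{cor:tau} applies to it. However, the groups $SL_2(\ZZ/n\ZZ)$ have a uniform spectral gap by Selberg's theorem (see \cite{Lu}). So an action of $SL_2(\ZZ)$ that commutes with an expansive action, and whose stabilizers are all congruence subgroups, factors through a finite group.

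We have not determined what happens for the groups covered by neither part of Corollary \ref{cor:tau}.

\begin{question}
Which finitely generated groups satisfy the conclusion of Corollary \ref{cor:tau}(1)? For a finitely presented group, is it enough that no finite index subgroup maps onto $\ZZ$?
\end{question}

\subsection{Pointwise amenability}

By Corollary \ref{cor:amenable}, the groups of Proposition \ref{prop:lamplighter} remain amenable although they are not virtually solvable. The proof relies on a countable family $\mathcal{N}$, and we see no substitute for it when the orbit groups are arbitrary amenable groups.

\begin{question}
Is every finitely generated pointwise amenable group of cellular automata on a subshift over a group amenable?
\end{question}

\end{document}
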